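\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ho}{\mathcal H^{\omega}}

\title{On complete exceptional flat surfaces and exceptional domains in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected flat surface with nonempty smooth boundary. We are interested in the functions $u$, smooth up to the boundary, which solve
\begin{equation}\label{eq:pb}
\Delta_g u=0 \ \text{ and } \ u>0 \ \text{ in } M\setminus\partial M,
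\qquad u=0 \ \text{ and } \ |\nabla u|_g=1 \ \text{ on } \partial M .
\end{equation}
The terminology is that of H\'elein, Hauswirth and Pacard \cite{HHP}.

\begin{definition}
The surface $M$ is {\em exceptional} if \eqref{eq:pb} has a solution, which is then called a {\em roof} function. It is {\em complete} if it is complete as a metric space, boundary included. An {\em exceptional domain} is a smooth domain of $\R^2$ whose closure is exceptional.
\end{definition}

The problem of classifying these objects was raised in \cite{HHP}. The main result of that paper, \cite[Theorem 5.1]{HHP}, deals with a simply connected $M$. Its interior is identified with the unit disk $D$, and $F:M\to\C$ is a holomorphic isometric immersion. Four hypotheses are made:
\begin{itemize}
\item[(H-1)] $M$ has finitely many ends;
\item[(H-2)] $F$ is proper;
\item[(H-3)] the boundary curves have asymptotic directions;
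\item[(H-4)] the number of preimages of a point under $F$ is bounded.
\end{itemize}
The conclusion is that $u=\Re\,U$, where
\begin{equation}\label{eq:HHP}
U(z)=\sum_{j=1}^n a_j\,\frac{\alpha_j+z}{\alpha_j-z}
\qquad\text{and}\qquad dF=e^{i\theta}\,\frac{dU}{B}.
\end{equation}
Here $a_j>0$, $\alpha_j\in S^1$, and $B$ is the finite Blaschke product which has the same zeros as $U'$ in $D$.

Later work has mostly concerned domains of the plane. Khavinson, Lundberg and Teodorescu \cite{KLT} classified those which are simply connected and Smirnov. Traizet \cite{Tra} found a correspondence with minimal bigraphs, valid when the complement of the domain is ``non-thinning'', and extended it to a class of immersed domains. With its help he classified the exceptional domains of finite connectivity and, using \cite{MW}, the periodic ones whose quotient has finite connectivity. The latter are the rows of hollow vortices of Baker, Saffman and Sheffield \cite{BSS}.

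In this paper we drop (H-1)--(H-4) and only assume completeness. This follows from (H-2), and something of the kind is needed since any open piece of an exceptional surface which meets the boundary is exceptional. We show in Theorem~\ref{th:main} that every complete simply connected exceptional surface is given by an explicit formula involving two measures $\mu$ and $\sigma$ on $S^1$, and we determine exactly which measures $\mu$, that is which roof functions, occur. As a consequence, $\bar D\setminus E$ carries a complete exceptional metric if and only if the closed set $E\subset S^1$ is nonempty and has finite Hausdorff measure for the gauge $t\log(1/t)$. In \S\ref{sec:finite} we list all complete oriented exceptional surfaces of finite topological type, in any genus, and we show that \eqref{eq:HHP} is equivalent to quadratic area growth.

In \S\ref{sec:plane} we classify the exceptional domains of $\R^2$ with no assumption on their topology. They are the three domains conjectured in \cite{HHP} and the family of \cite{BSS}. What we prove there is that the minimal surface attached to an arbitrary nontrivial exceptional domain is properly embedded and has density two at infinity. The classification then follows from the recent preprint of Bi \cite{Bi} on the Scherk uniqueness conjecture. No other result of the paper depends on \cite{Bi}.

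\section{Toward a representation formula}\label{sec:est}

In this section $M$ is a complete exceptional flat surface. We write $m$ for the normalized length measure on $S^1$. For domains of the plane the next estimate is known, see \cite{Tra,EL,KW}.

\begin{lemma}\label{le:grad}
We have $|\nabla u|_g\le1$ in $M$.
\end{lemma}

\begin{proof}
Let $p$ be an interior point and $r$ its distance to $\partial M$. By completeness, $z\mapsto\exp_p(rz)$ is defined and continuous on $\bar D$, and it sends some point of $S^1$, say $1$, to $\partial M$. As $M$ is flat, $f(z):=u(\exp_p(rz))/r$ is harmonic in $D$. It is nonnegative, $f(1)=0$, and
\[
1\ \ge\ \limsup_{t\to1^-}\frac{f(t)}{1-t}=\limsup_{t\to1^-}\int_{S^1}\frac{(1+t)f(\xi)}{|\xi-t|^2}\,dm(\xi).
\]
Fatou's lemma gives
\begin{equation}\label{eq:julia}
\int_{S^1}\frac{2f(\xi)}{|\xi-1|^2}\,dm(\xi)\le1 .
\end{equation}
Hence $f(0)\le2$ and $|\nabla u(p)|_g=|\nabla f(0)|\le 2f(0)\le4$. Therefore $L:=\sup|\nabla u|_g$ is finite.

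Choose interior points $p_k$ with $|\nabla u(p_k)|_g\to L$. The corresponding functions $f_k$ are $L$-Lipschitz and vanish at $1$, so a subsequence converges uniformly on $\bar D$. The limit $f$ is harmonic and $|\nabla f|\le L=|\nabla f(0)|$, so $f$ is affine. Since $f\ge0$ and $f(1)=0$, we have $f=L(1-\Re\,z)$. By Fatou's lemma $f$ still satisfies \eqref{eq:julia}, and the left hand side equals $L$.
\end{proof}

If $\eta$ is a Lipschitz function with compact support in $M$, Green's formula and Lemma~\ref{le:grad} yield
\begin{equation}\label{eq:flux}
\int_{\partial M}\eta=-\int_M\langle\nabla u,\nabla\eta\rangle\le\int_M|\nabla\eta| .
\end{equation}

Assume now that $M$ is simply connected. Its interior carries a nonconstant positive harmonic function, so it is conformal to $D$. If $v$ is a harmonic conjugate of $u$, then $U:=u+iv$ is a conformal chart near each point of $\partial M$. By Schwarz reflection in these charts, the Riemann map extends to $\partial M$ and identifies $M$ with $\bar D\setminus E$ for some closed set $E\subset S^1$. We call $E$ the {\em ideal boundary} of $M$. We have $g=|dF|^2$, where $F$ is holomorphic and $F'$ has no zero.

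\begin{lemma}\label{le:yau}
For all $z\in D$,
\[
|F'(z)|\ge\frac{2u(z)}{1-|z|^2}\ge\frac{u(0)}2 .
\]
\end{lemma}

\begin{proof}
Consider the metric $\hat g:=u^{-2}g$ on $D$. Its curvature is $u^2\Delta_g\log u=-|\nabla u|_g^2\ge-1$. By Lemma~\ref{le:grad}, $\log u$ is $1$-Lipschitz for $\hat g$. Along a curve of finite $\hat g$-length, $u$ therefore stays between two positive constants. Such a curve has finite $g$-length and converges to a point of $M$ at which $u>0$. So $\hat g$ is complete.

According to Yau's Schwarz lemma \cite{Yau}, a holomorphic map from a complete surface of curvature $\ge-1$ to a surface of curvature $-1$ does not increase lengths. We apply it to the identity from $(D,\hat g)$ to the Poincar\'e disk and get the first inequality. The second one is Harnack's inequality.
\end{proof}

\section{Examples of exceptional flat surfaces}\label{sec:ex}

For a finite real measure $\nu$ on $S^1$ we set
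\[
H[\nu](z):=\int\frac{\xi+z}{\xi-z}\,d\nu(\xi),\qquad
P[\nu](z):=\Re\,H[\nu](z)=\int\frac{1-|z|^2}{|\xi-z|^2}\,d\nu(\xi).
\]
Let $\mu$ be a nonzero finite positive measure with support $E\subset S^1$. We define, on $\bar D\setminus E$,
\[
U:=H[\mu]\qquad\text{and}\qquad Q(z):=\int\frac{2\,d\mu(\xi)}{|\xi-z|^2}\ \ge\ \frac{\mu(S^1)}2 .
\]
Since $U'(z)=\int2\xi(\xi-z)^{-2}d\mu(\xi)$, and $(\xi-z)^2=-\xi z|\xi-z|^2$ when $|z|=1$, we have
\begin{equation}\label{eq:UQ}
|U'|=Q\qquad\text{on } S^1\setminus E .
\end{equation}
Assume that $m(E)=0$ and $\log Q\in L^1(m)$. Given a finite measure $\sigma\ge0$ carried by $E$, we define $F$ by
\begin{equation}\label{eq:F}
dF:=\exp\big(H[(\log Q)\,m+\sigma]\big)\,dz ,
\end{equation}
and we denote by $M(\mu,\sigma)$ the surface $\bar D\setminus E$ with the metric $|dF|^2$.

The inequality below is a form of Dyakonov's reverse Schwarz--Pick inequality \cite{Dya}. We include the short proof.

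\begin{lemma}\label{le:model}
The surface $M(\mu,\sigma)$ is exceptional, with roof function $u=P[\mu]$, and
\begin{equation}\label{eq:lower}
|F'|\ge Q\,e^{P[\sigma]} .
\end{equation}
\end{lemma}

\begin{proof}
The harmonic function $\log|F'|$ has the real analytic boundary values $\log Q$ on $S^1\setminus E$. Hence $F'$ extends holomorphically across $S^1\setminus E$ and does not vanish there. The metric is flat and smooth up to the boundary, on which $u=0$ and, by \eqref{eq:UQ}, $|\nabla u|_g=|U'/F'|=1$.

Fix $z\in D$ and put
\[
\Psi(w):=\int\frac{2\,d\mu(\xi)}{(1-\bar\xi w)(1-\xi\bar z)} .
\]
Then $\Psi(z)=Q(z)$, and $|\Psi(w)|^2\le Q(w)Q(z)$ on $S^1\setminus E$ by the Cauchy--Schwarz inequality. Being the Cauchy transform of a finite measure, $\Psi$ belongs to the Hardy space $H^{1/2}$. So $\log|\Psi|$ is at most the Poisson integral of its boundary values (see \cite{Dur} for both facts). Thus $2\log Q(z)\le P[(\log Q)m](z)+\log Q(z)$, which is \eqref{eq:lower}.
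\end{proof}

The completeness of $M(\mu,\sigma)$ is related to the condition
\begin{equation}\label{eq:frost}
\int\frac{d\mu(\xi)}{|\xi-\zeta|}=+\infty ,
\end{equation}
which holds in particular when $\zeta$ is an atom of $\mu$.

\begin{lemma}\label{le:frost}
If $M(\mu,\sigma)$ is not complete, it contains a curve of finite length which converges to a point $\zeta\in E$. At any such point, \eqref{eq:frost} fails.
\end{lemma}

\begin{proof}
There is a curve $\gamma$ of finite length which has no limit in $\bar D\setminus E$. By \eqref{eq:lower}, its Euclidean length $\ell$ is finite, so it converges to some $\zeta\in E$. Parametrize $\gamma$ by the Euclidean arc length $s$ measured from $\zeta$. Then $|\gamma(s)-\xi|\le|\xi-\zeta|+s$, and
\[
\int_\gamma|dF|\ge\int\!\!\int_0^\ell\frac{2\,ds\,d\mu(\xi)}{(|\xi-\zeta|+s)^2}
\ge\int\frac{2\,d\mu(\xi)}{|\xi-\zeta|}-\frac{2\mu(S^1)}{\ell}. \qedhere
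\]
\end{proof}

Let us give some examples.

\begin{itemize}
\item[(i)] Take $\mu=\sum_{j=1}^na_j\delta_{\alpha_j}$ with $a_j>0$, and $\sigma=\sum_{j=1}^nb_j\delta_{\alpha_j}$ with $b_j\ge0$. By Lemma~\ref{le:frost} the surface is complete. The rational function $U'/B$ has no zero and no pole in $D$, so $\log|U'/B|=P[(\log Q)m]$ and
\begin{equation}\label{eq:finiteE}
dF=e^{i\theta}\exp\Big(\sum_{j=1}^nb_j\,\frac{\alpha_j+z}{\alpha_j-z}\Big)\frac{dU}{B}.
\end{equation}
Formula \eqref{eq:HHP} is the case $\sigma=0$.

\item[(ii)] Let $\mu$ be the natural measure on a middle third Cantor set $E\subset S^1$. Then $\log Q$ is integrable because $\log\operatorname{dist}(\cdot,E)$ is, and \eqref{eq:frost} holds at all points of $E$. For each $\sigma$ we get a complete surface with a Cantor set of ends.

\item[(iii)] On $\{\Re\,w\ge0\}\setminus i\pi\mathbb Z$, take
\[
U=w+\coth w,\qquad F=3w-\coth w+2\sqrt2\,\log\sinh w .
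\]
Then $U'=2-\coth^2w$ and $F'=(\sqrt2+\coth w)^2\neq0$ have the same modulus on the imaginary axis, so the surface is exceptional. We have $\Re\,F\to-\infty$ at the poles, $\Re\,F\to+\infty$ as $\Re\,w\to+\infty$, and $F(w+i\pi)=F(w)+(3+2\sqrt2)i\pi$. Hence $F$ is proper, and (H-2) alone does not imply \eqref{eq:HHP}.
\end{itemize}

\section{A Weierstrass type representation for all complete surfaces}\label{sec:main}

Let $\omega(t):=t\log(1/t)$, which is increasing on $(0,1/e)$. We write $|I|$ for the length of an arc $I$, and $I(\xi,t)$ for the closed arc of center $\xi$ and length $2t$. The Hausdorff measure $\Ho(A)$ of $A\subset S^1$ is the limit, as $\delta\to0$, of the infimum of $\sum\omega(|I_i|)$ over the coverings of $A$ by arcs of length at most $\delta$. Observe that $\Ho(A)<\infty$ implies $m(A)=0$. By an {\em endpoint} of a closed set $E\subset S^1$ we mean an endpoint of a component of $S^1\setminus E$. If $m(E)=0$, the endpoints form a countable dense subset of $E$.

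\begin{definition}
A nonzero finite positive measure $\mu$ on $S^1$, with support $E$, is {\em admissible} if
\begin{itemize}
\item[(A-1)] $\Ho(E)<\infty$;
\item[(A-2)] $\log Q\in L^1(m)$;
\item[(A-3)] condition \eqref{eq:frost} holds at every endpoint $\zeta$ of $E$.
\end{itemize}
\end{definition}

Condition (A-2) says that the inner function $(U-1)/(U+1)$ has finite entropy. Such functions are studied in \cite{Dya,Ivr}. We can now state our main result.

\begin{theorem}\label{th:main}
\begin{itemize}
\item[(i)] Let $M$ be a complete simply connected exceptional flat surface, identified conformally with $\bar D\setminus E$. Then there are an admissible measure $\mu$ with support $E$ and a finite measure $\sigma\ge0$ carried by $E$ such that $M=M(\mu,\sigma)$ and $u=P[\mu]$.
\item[(ii)] Conversely, let $\mu$ be admissible, with support $E$. There is a finite measure $\sigma_0\ge0$, carried by $E$ and depending only on $E$, such that the exceptional surface $M(\mu,\sigma)$ is complete for all $\sigma\ge\sigma_0$. If \eqref{eq:frost} holds at every point of $E$, then $M(\mu,\sigma)$ is complete for all $\sigma\geq 0$.
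\end{itemize}
\end{theorem}

The proof occupies the next three lemmas. The first one explains where (A-1) comes from. The other two show that (A-1) suffices to put the points of $E$ which are not endpoints at infinite distance.

We start with a covering argument of a type which is classical in the study of singular inner functions, see for example \cite{Ran}.

\begin{lemma}\label{le:nec}
Let $\nu\ge0$ be a finite measure and $E\subset S^1$ a closed set such that
\[
\int_0^1 e^{P[\nu]((1-y)\zeta)}\,dy=+\infty\qquad\text{for all }\zeta\in E .
\]
Then $\Ho(E)\le C\,\nu(E)$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Suppose that $\nu(I(\zeta,t))\le\varepsilon\,\omega(t)$ for all small $t$. The Poisson kernel at $(1-y)\zeta$ is at most $2/y$, and it is at most $C4^{-k}/y$ outside $I(\zeta,2^{k-1}y)$. Summing over the arcs $I(\zeta,2^ky)$ we get, as $y\to0$,
\[
P[\nu]((1-y)\zeta)\le C\varepsilon\sum_{k\ge0}2^{-k}\log(1/y)+O(1)=C_0\,\varepsilon\log(1/y)+O(1),
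\]
with $C_0$ absolute. For $\varepsilon:=1/(2C_0)$ the integral of the statement then converges.

Hence each $\zeta\in E$ is the center of arbitrarily small arcs with $\nu(I(\zeta,t))>\varepsilon\,\omega(t)$. Given $\delta>0$, Vitali's lemma provides disjoint arcs $I(\zeta_i,t_i)$ of this kind, with $t_i\le\delta$, such that the $I(\zeta_i,5t_i)$ cover $E$. We have
\[
\sum_i\omega(10\,t_i)\le10\sum_i\omega(t_i)\le\frac{10}{\varepsilon}\,\nu\Big(\bigcup_{\zeta\in E}I(\zeta,\delta)\Big),
\]
and we let $\delta$ tend to $0$.
\end{proof}

Given a measure $\nu\ge0$ and $0<r\le1/10$, we say that $\alpha\in S^1$ is an {\em $r$-foot} of $\nu$ if
\[
\nu(I(\alpha,y))\ge27\,\omega(y)\qquad\text{for all } 0<y\le r .
\]
We say that $\zeta$ is {\em enclosed} by $\nu$ if, for arbitrarily small $r$, it lies in an open arc $(\alpha,\beta)$ of length at most $r$ whose two ends are $r$-feet of $\nu$. Both properties persist when $\nu$ increases.

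\begin{lemma}\label{le:arch}
Assume that the finite measure $\sigma\geq 0$ is carried by the closed set $E$ and encloses $\zeta$. Then $\int_\gamma e^{P[\sigma]}|dz|=+\infty$ for every curve $\gamma$ in $\bar D\setminus E$ which converges to $\zeta$.
\end{lemma}

\begin{proof}
Let
\[
W:=\Big\{z\in D:\ P[\sigma](z)\ge3\log\frac1{1-|z|}\Big\}.
\]
If $z\in W$ and $y=1-|z|$, Harnack's inequality gives $e^{P[\sigma]}\ge1/y$ on the disk of center $z$ and radius $y/2$. Each time $\gamma$ meets $W$, the remaining part of $\gamma$ therefore contributes at least $1/2$ to the integral. If the integral is finite, we may discard an initial part of $\gamma$ and assume that $\gamma$ avoids $W$.

Let $\alpha,\beta,r$ be as in the definition of an enclosed point. We have the elementary bound
\[
P[\sigma]((1-y)\xi)\ge\frac{y\,\sigma(I(\xi,t))}{(y+t)^2}.
\]
With $t=y$, it shows that $(1-y)\alpha$ and $(1-y)\beta$ are in $W$ for $0<y\le r$. With $y=r$ and $t=2r$, it shows that $(1-r)\xi\in W$ for $\xi\in[\alpha,\beta]$, since $I(\xi,2r)\supset I(\alpha,r)$. So the boundary in $\bar D$ of the box
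\[
\{(1-y)\xi:\ \xi\in[\alpha,\beta],\ 0\le y\le r\}
\]
is contained in $W\cup\{\alpha,\beta\}$. Feet belong to the support of $\sigma$, hence to $E$, and so $\gamma$ does not meet this boundary. But the box is a neighborhood of $\zeta$ in $\bar D$, and for small $r$ it does not contain the initial point of $\gamma$. This is a contradiction.
\end{proof}

\begin{lemma}\label{le:suff}
Let $E\subset S^1$ be closed with $\Ho(E)<\infty$. There is a finite measure $\sigma_0\geq 0$ carried by $E$ which encloses every point of $E$ that is not an endpoint.
\end{lemma}

\begin{proof}
Let $\tau$ be the restriction of $\Ho$ to $E$. It is a finite measure without atoms. We use the closed dyadic arcs of generation $n\ge6$, whose length is $r_n:=2\pi\,2^{-n}<1/10$. Such an arc $J$ is called {\em heavy} if $\tau(J)>\omega(|J|)/8$.

\smallskip
{\em Step 1: two feet in each heavy arc.} Let $J$ be heavy, of length $r$. Let $J^-$ and $J^+$ be an initial and a terminal closed subarc of $J$ with $\tau(J^\pm)=\omega(r)/16$. They are disjoint. We bisect $J^\pm$ repeatedly, keeping each time a half which carries at least half of the mass. These nested arcs shrink to a point $\alpha_J^\pm\in J^\pm\cap E$, and for each of them the ratio of mass to length is at least $\frac1{16}\log(1/r)$. For $0<y\le r$, the arc $I(\alpha_J^\pm,y)$ contains either $J^\pm$ or one of the nested arcs of length at least $y/2$. In both cases $\tau(I(\alpha_J^\pm,y))\ge\frac{y}{32}\log(1/r)$. In particular
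\[
\tau(I(\alpha_J^\pm,y))\ge\omega(y)/64\qquad\text{for } r^2\le y\le r .
\]
The scales $y\le r^2$ are taken care of by an atom of mass $\omega(r^2)$. Thus the points $\alpha_J^\pm$ are $|J|$-feet of
\[
\sigma_1:=27\Big(64\,\tau+\sum_{J\text{ heavy}}\omega(|J|^2)\,\big(\delta_{\alpha_J^-}+\delta_{\alpha_J^+}\big)\Big).
\]
For a heavy arc of generation $n$ we have $\omega(r_n^2)=2r_n\omega(r_n)<16\,r_n\tau(J)$. The sum of these numbers over all heavy arcs is at most $16\,\tau(E)\sum r_n$, so $\sigma_1$ is finite.

\smallskip
{\em Step 2: $\sigma_1$ encloses $\Ho$-almost every point of $E$.} For $N\ge6$, let $Z_N$ be the closed set of points of $E$ which lie in no open arc $(\alpha_J^-,\alpha_J^+)$ with $J$ heavy of generation at least $N$. For every dyadic arc $J$ of generation at least $N$,
\[
\tau(Z_N\cap J)\le\omega(|J|)/8 .
\]
Indeed, this is clear if $J$ is not heavy, and otherwise $Z_N\cap J\subset J^-\cup J^+$. An arc $I$ with $0<|I|\le r_N$ is covered by two dyadic arcs of generation at least $N$ and length less than $2|I|$. Since $\omega(2t)\le2\omega(t)$, we obtain $\tau(Z_N\cap I)\le\omega(|I|)/2$. Summing over coverings of $Z_N$ gives
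\[
\tau(Z_N)\le\tfrac12\Ho(Z_N)=\tfrac12\tau(Z_N),
\]
whence $\tau(Z_N)=0$. So $Z:=\bigcup_NZ_N$ satisfies $\Ho(Z)=0$, and $\sigma_1$ encloses every point of $E\setminus Z$.

\smallskip
{\em Step 3: the remaining points.} For each $k\ge1$, cover $Z$ by a countable family $\mathcal I_k$ of open arcs which meet $E$, have length at most $2^{-k}/10$, and satisfy $\sum_{I\in\mathcal I_k}\omega(|I|)\le2^{-k}$. Let $\alpha_I$ and $\beta_I$ be the first and the last point of $E$ in $\bar I$. They are $|I|$-feet of the finite measure
\[
\sigma_2:=27\sum_{k\ge1}\sum_{I\in\mathcal I_k}\omega(|I|)\,(\delta_{\alpha_I}+\delta_{\beta_I}).
\]
If $\zeta\in Z\cap I$ is not an endpoint, then $E$ accumulates at $\zeta$ from both sides, so $\zeta\in(\alpha_I,\beta_I)$. Hence $\sigma_2$ encloses $\zeta$, and we take $\sigma_0:=\sigma_1+\sigma_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) By Herglotz's theorem, $u=P[\mu]$ for a nonzero finite measure $\mu\ge0$. It is carried by $E$ because $u$ vanishes continuously on $S^1\setminus E$. By Lemma~\ref{le:yau} and Herglotz's theorem again,
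\[
\log|F'|=P[\nu]+c
\]
for some finite measure $\nu\ge0$ and some constant $c$. Since $M$ is complete, each radius ending on $E$ has infinite length. Lemma~\ref{le:nec} then gives $\Ho(E)<\infty$, and in particular $m(E)=0$.

On $S^1\setminus E$ the function $\log|F'|$ is continuous, and it equals $\log Q$ by the Neumann condition and \eqref{eq:UQ}. The restriction of $\nu+c\,m$ to $S^1\setminus E$ is therefore $(\log Q)\,m$, which proves (A-2). Its restriction to $E$ is a measure $\sigma\ge0$. This gives \eqref{eq:F}, up to a rotation of $\C$.

Let $\zeta$ be an endpoint of a component $I$ of $S^1\setminus E$, and let $I'$ be the half of $I$ adjacent to $\zeta$. Denote by $d$ the distance along $S^1$. If $\eta\in I'$, $s=d(\eta,\zeta)$ and $\xi\in E$, then $d(\eta,\xi)\ge s$, and so $d(\xi,\zeta)+s\le3\,d(\eta,\xi)$. By completeness,
\[
+\infty=\int_{I'}Q\,|d\eta|\le C\int\!\!\int_0^\infty\frac{ds\,d\mu(\xi)}{(|\xi-\zeta|+s)^2}=C\int\frac{d\mu(\xi)}{|\xi-\zeta|}.
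\]
So \eqref{eq:frost} holds at every endpoint of $E$. In particular the endpoints belong to the support of $\mu$. They are dense in $E$, so this support is $E$ and $\mu$ is admissible.

(ii) Let $\sigma_0$ be given by Lemma~\ref{le:suff} and let $\sigma\ge\sigma_0$. If $M(\mu,\sigma)$ were not complete, Lemma~\ref{le:frost} would provide a curve of finite length converging to a point $\zeta\in E$ where \eqref{eq:frost} fails. By (A-3), $\zeta$ is not an endpoint, so it is enclosed by $\sigma$. This contradicts Lemma~\ref{le:arch} and \eqref{eq:lower}. The last assertion is contained in Lemma~\ref{le:frost}.
\end{proof}

We can now describe the possible conformal types.

\begin{corollary}\label{co:type}
A closed set $E\subset S^1$ is the ideal boundary of a complete simply connected exceptional flat surface if and only if $E\neq\emptyset$ and $\Ho(E)<\infty$.
\end{corollary}

\begin{proof}
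Necessity is part of Theorem~\ref{th:main}. Conversely, let $\alpha_1,\alpha_2,\dots$ be the endpoints of $E$ and $\mu:=\sum2^{-j}\delta_{\alpha_j}$. The support of $\mu$ is $E$ and (A-3) is clear. Moreover $Q(\xi)^{1/4}\le\sum2^{(1-j)/4}|\xi-\alpha_j|^{-1/2}$ is integrable, which gives (A-2). So $\mu$ is admissible.
\end{proof}

\begin{remark}
{\rm The proof of (i) shows that $\Ho(E)\le C\sigma(E)$ whenever $M(\mu,\sigma)$ is complete. Hence one cannot always take $\sigma_0=0$.}
\end{remark}

\begin{remark}\label{re:quot}
{\rm The theorem applies to the universal cover of any complete exceptional surface. If an automorphism $\phi$ of $D$ preserves $P[\mu]$, then $(Q\circ\phi)\,|\phi'|=Q$ on $S^1\setminus E$ by \eqref{eq:UQ}, so $\phi$ is an isometry of $M(\mu,0)$. It is an isometry of $M(\mu,\sigma)$ exactly when it also preserves $P[\sigma]$. The complete oriented exceptional surfaces, of any topology, are thus the quotients of the complete $M(\mu,\sigma)$ by the groups of automorphisms of $D$ which preserve $P[\mu]$ and $P[\sigma]$ and act freely and properly discontinuously on $\bar D\setminus E$.}
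\end{remark}

\section{Exceptional flat surfaces of finite topological type}\label{sec:finite}

A surface has {\em finite topological type} if it is obtained from a compact surface with boundary by removing finitely many interior or boundary points. In this case the classification is fully explicit.

Let $\Sigma$ be a compact connected Riemann surface with nonempty boundary. We denote by $G_q$ its Green function, with singularity $-\log|z-q|$, and by $K_p$ a Poisson kernel with pole at $p\in\partial\Sigma$. Choose finitely many distinct points $p_j\in\partial\Sigma$ and $q_i\in\Sigma\setminus\partial\Sigma$, let $M$ be $\Sigma$ with these points removed, and let
\begin{equation}\label{eq:u}
u=\sum_ja_jK_{p_j}+\sum_ic_i\,G_{q_i}\not\equiv0,\qquad a_j>0,\quad c_i\ge0 .
\end{equation}
By reflection, the form $\partial u$ is meromorphic on the double of $\Sigma$, with double poles at the $p_j$. By Hopf's lemma it does not vanish on $\partial M$. Let $z_1,\dots,z_\ell$ be its zeros in $M$, repeated according to multiplicity, and let $d_i\ge-1$ be its order at $q_i$. We set
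\begin{equation}\label{eq:psi}
\psi=\sum_{k=1}^{\ell}G_{z_k}+\sum_jb_jK_{p_j}+\sum_i\beta_i\,G_{q_i},\qquad b_j\ge0,\quad\beta_i\ge d_i+1 .
\end{equation}

\begin{theorem}\label{th:finite}
The metric $g=4e^{2\psi}|\partial u|^2$ makes $M$ a complete exceptional flat surface with roof function $u$. Every complete oriented exceptional flat surface of finite topological type is obtained in this way.
\end{theorem}

\begin{proof}
The poles of $e^\psi$ in $M$ cancel the zeros of $\partial u$, and the logarithm of the conformal factor is harmonic. So $g$ is smooth and flat, and $|\nabla u|_g=e^{-\psi}$ equals $1$ on $\partial M$. Near $p_j$ we have $g\ge|dU|^2$, where $U=u+iv$ has a pole, so this end is complete. In a coordinate $z$ centered at $q_i$, the metric is comparable to $|z|^{2(d_i-\beta_i)}|dz|^2$. This end is complete if and only if $\beta_i\ge d_i+1$.

Conversely, let $M$ be complete, oriented and of finite topological type. Its interior is conformal to the interior of some $\Sigma$ with finitely many points $q_i$ removed. By reflection, $\partial M$ is identified with an open subset of $\partial\Sigma$ which has finitely many components. If $\partial\Sigma\setminus\partial M$ contained an arc, we could lift a half disk adjacent to this arc to the universal cover and obtain an arc in its ideal boundary. This is excluded by (A-1). So $\partial\Sigma\setminus\partial M$ consists of finitely many points $p_j$.

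By the theorems of B\^ocher and Herglotz, a nonnegative function on $\Sigma$ which is harmonic and vanishes on the boundary, except at finitely many points, is a nonnegative combination of the Green functions and Poisson kernels with poles at these points. Applied to $u$, this gives \eqref{eq:u} with $a_j\ge0$. If $a_j$ were zero, $\partial u$ would be bounded near $p_j$, and a boundary arc ending at $p_j$ would have finite length. So $a_j>0$.

The same argument applies to $\psi:=-\log|\nabla u|_g$, which is nonnegative by Lemma~\ref{le:grad}. The coefficient of the Green function at a zero of $\partial u$ in $M$ is the multiplicity of this zero. We get \eqref{eq:psi}, the inequality $\beta_i\ge d_i+1$ being forced by completeness.
\end{proof}

We now find the exact range of validity of the formula of \cite{HHP}. Here $B_R$ is the geodesic ball of radius $R$ about a fixed point of $M$.

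\begin{corollary}\label{co:HHP}
For a complete simply connected exceptional flat surface, the following are equivalent:
\begin{itemize}
\item[(a)] the representation \eqref{eq:HHP} holds;
\item[(b)] $\liminf_{R\to\infty}R^{-2}\operatorname{Area}(B_R)<\infty$;
\item[(c)] {\rm(H-4)} holds;
\item[(d)] {\rm(H-1)} and {\rm(H-2)} hold.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (c) implies (b). Each component of $\partial M$ has infinite length, so it has length at least $R$ in $B_R$ when $R$ is large. On the other hand, \eqref{eq:flux} shows that the length of $\partial M\cap B_R$ is at most $\operatorname{Area}(B_{2R})/R$. Hence (b) implies that $\partial M$ has finitely many components. Since $m(E)=0$, each of the four conditions therefore implies that $E$ is finite.

So we may assume that \eqref{eq:finiteE} holds. Near $\alpha_j$ we use the coordinate $w=U$, which ranges over $V:=\{\Re\,w\ge0,\ |w|\ge R_0\}$. Then
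\[
dF=e^{\lambda w}f(w)\,dw,\qquad\lambda:=b_j/a_j,
\]
where $f$ is holomorphic and nonzero at infinity.

If $\lambda=0$, then $F(w)\sim f(\infty)\,w$. Two points $w,w'\in V$ are joined in $V$ by a path of length at most $\frac\pi2|w-w'|$, so $F$ is injective on $V$ as soon as $|f-f(\infty)|\le|f(\infty)|/2$ there. Outside the ends $M$ is compact and $F$ is an immersion. Hence (a) implies (c) and (d).

If $\lambda>0$, an integration by parts shows that $F$ is bounded on $V\cap i\R$, so (d) fails. The rectangle $\{0\le\Re\,w\le\lambda^{-1}\log R,\ R_0\le\Im\,w\le R\}$ is contained in $B_{CR}$ and has area at least $R^3/C$, so (b) fails as well. Hence each of (b) and (d) implies (a).
\end{proof}

\section{The classification of $2$-dimensional exceptional domains}\label{sec:plane}

For $0<s<1$, let
\[
C_s:=\Big\{(x,y):\ |x|<\tfrac\pi2(1+s^2),\ \ (1-s^2)\cosh\frac y{1-s^2}\le(1+s^2)\cos\frac x{1+s^2}\Big\},
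\]
and let $\Omega_s$ be the complement of the union of the translates $C_s+(2\pi k,0)$, $k\in\mathbb Z$. These are the exceptional domains of \cite{BSS}. They correspond to Scherk's singly periodic minimal surfaces, see \cite[\S7.3]{Tra} and \cite{JK}.

\begin{theorem}\label{th:plane}
Up to a similarity, an exceptional domain $\Omega\subset\R^2$ is a half plane, the exterior of a disk, the domain $\{|y|<\frac\pi2+\cosh x\}$, or one of the domains $\Omega_s$.
\end{theorem}

We shall use the following two results.

\begin{itemize}
\item[(T)] (Traizet \cite[Theorems 12 and 13]{Tra}) The theorem holds if $\partial\Omega$ has finitely many components. It also holds if $\Omega$ is invariant under a nonzero translation and the boundary of the quotient has finitely many components.
\item[(B)] (Bi \cite[Theorem 1.1]{Bi}) Let $S\subset\R^3$ be a connected, properly embedded minimal surface without boundary whose area in the ball of radius $R$ about the origin is $(2+o(1))\pi R^2$. Then $S$ is a catenoid or a singly periodic Scherk surface.
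\end{itemize}

The closure of $\Omega$ is complete for its intrinsic distance, so Lemma~\ref{le:grad} applies. If $|\nabla u|=1$ at an interior point, then $u$ is affine and $\Omega$ is a half plane. From now on we assume that $|\nabla u|<1$ in $\Omega$ and that $0\in\partial\Omega$. We extend $u$ by $0$ to a $1$-Lipschitz function on $\R^2$, and we let $\chi$ be the characteristic function of $\Omega$.

We first recall Traizet's construction, in a form which is defined on the whole plane. Consider the field of symmetric matrices
\begin{equation}\label{eq:A}
A:=\Big(1-\frac\chi2+\frac{|\nabla u|^2}2\Big)\operatorname{Id}-\nabla u\otimes\nabla u .
\end{equation}
In complex notation, the $\R^2$-valued $1$-form defined by $A$ is $dz$ outside $\bar\Omega$, and it is $\frac12\big(dz-(2u_{\bar z})^2d\bar z\big)$ in $\Omega$. Both forms are closed, and they agree on vectors tangent to $\partial\Omega$. Hence $A=D\varphi$ for a Lipschitz map $\varphi:\R^2\to\R^2$ with $\varphi(0)=0$.

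In $\Omega$ the eigenvalues of $A$ are $\frac12(1\pm|\nabla u|^2)>0$. So $t\mapsto\langle\varphi(x+te),e\rangle$ is nondecreasing for every $x$ and every unit vector $e$. It is strictly increasing on intervals which avoid $\partial\Omega$, and also on intervals contained in $\partial\Omega$. Consequently $\varphi$ is injective.

Set $X:=(\varphi,u):\R^2\to\R^3$. In $\Omega$ the components of $X$ are harmonic, and \eqref{eq:A} gives
\[
|dX|^2=\tfrac14\big(1+|\nabla u|^2\big)^2\,|dz|^2 .
\]
Thus $X(\bar\Omega)$ is a minimal surface. It meets the plane $\{x_3=0\}$ orthogonally along $X(\partial\Omega)$, because $A\,\nabla u=0$ there. By the reflection principle, the union $S$ of $X(\bar\Omega)$ and of its mirror image is a connected, injectively immersed minimal surface without boundary. A vertical line meets $S$ at most twice, so $S$ is not a plane (such a plane would have to be vertical).

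\begin{proposition}\label{pr:density}
The surface $S$ is properly embedded and has density two at infinity.
\end{proposition}

\begin{proof}
We set $u_R(x):=u(Rx)/R$, $X_R(x):=X(Rx)/R$ and $\chi_R(x):=\chi(Rx)$. The distribution $\Delta u$ is the length measure on $\partial\Omega$, and by \eqref{eq:flux} its mass in the disk $D_R:=\{|x|<R\}$ is $O(R)$. So the measures $\Delta u_R\ge0$ and the total variations of the $\chi_R$ are locally bounded. From any sequence $R\to\infty$ we can extract a subsequence along which $X_R\to X_\infty=(\varphi_\infty,u_\infty)$ locally uniformly and $\chi_R\to\chi_\infty$ in $L^1_{loc}$, with $\chi_\infty\in\{0,1\}$ almost everywhere. For a cutoff function $\eta$ and $v_R:=u_R-u_\infty$,
\[
\int\eta\,|\nabla v_R|^2=-\int\eta\,v_R\,\Delta v_R-\int v_R\,\langle\nabla\eta,\nabla v_R\rangle\longrightarrow0 .
\]
Hence $\nabla u_R\to\nabla u_\infty$ in $L^2_{loc}$, and $D\varphi_\infty$ is given by \eqref{eq:A} with $u_\infty$ and $\chi_\infty$ in place of $u$ and $\chi$.

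Weiss' monotonicity formula \cite{Wei} reads
\[
\frac d{dr}\Big(\frac1{r^2}\int_{D_r}\big(|\nabla u|^2+\chi\big)-\frac1{r^3}\int_{\partial D_r}u^2\Big)=\frac2{r^4}\int_{\partial D_r}\big(\langle x,\nabla u\rangle-u\big)^2 .
\]
The quantity which is differentiated is bounded. So $|x|^{-4}(\langle x,\nabla u\rangle-u)^2$ is integrable at infinity, and $u_\infty$ is homogeneous of degree one. Since $u_\infty$ is harmonic where it is positive, the components of $\{u_\infty>0\}$ are half planes. After a rotation, $u_\infty=c_\pm|x_2|$ in $\Pi_\pm:=\{\pm x_2>0\}$, with $c_\pm\in[0,1]$.

If $c_\pm>0$, then $\chi_\infty=1$ in $\Pi_\pm$. If $c_\pm=0$, then $D\varphi_\infty=(1-\chi_\infty/2)\operatorname{Id}$ in $\Pi_\pm$, and the equality of mixed derivatives shows that $\chi_\infty$ is constant there. In both cases $\chi_\infty$ equals a constant $\chi_\pm\in\{0,1\}$ in $\Pi_\pm$, and the restriction of $X_\infty$ to $\Pi_\pm$ is a linear conformal map. Its ratio $\lambda_\pm$ is $\frac12(1+c_\pm^2)$ if $\chi_\pm=1$, and it is $1$ if $\chi_\pm=0$.

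In particular $|X_\infty(x)|\ge|x|/2$. As this holds for every subsequential limit, $|X(x)|\ge|x|/3$ when $|x|$ is large. So $X$ is proper and $S$ is properly embedded. Moreover the sets $\{|X_R|<1\}$ are uniformly bounded and, along our subsequence,
\begin{align*}
\frac{\operatorname{Area}(S\cap\{|\cdot|<R\})}{\pi R^2}
&=\frac2\pi\int_{\{|X_R|<1\}}\chi_R\,\frac{(1+|\nabla u_R|^2)^2}4\\
&\longrightarrow\frac2\pi\sum_\pm\chi_\pm\,\lambda_\pm^2\,\frac\pi{2\lambda_\pm^2}=\chi_++\chi_- .
\end{align*}
By the monotonicity formula for minimal surfaces, the left hand side has a limit as $R\to\infty$, and this limit is larger than $1$ because $S$ is not a plane. It is therefore equal to $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
By Proposition~\ref{pr:density} and (B), $S$ is a catenoid or a Scherk surface. The map $X$ is a homeomorphism from $\partial\Omega$ onto the intersection of $S$ with its plane of symmetry $\{x_3=0\}$. For a catenoid this intersection has one or two components, and (T) applies.

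Assume that $S$ is a Scherk surface, and let $T$ generate its group of translations. The reflection in $\{x_3=0\}$ maps $T$ to $\pm T$, so $T$ is horizontal or vertical. It is not vertical, since vertical lines meet $S$ at most twice. Hence $T$ preserves $X(\bar\Omega)$ and induces a conformal diffeomorphism $t$ of $\bar\Omega$ with $\varphi\circ t=\varphi+T$. As $\det A>0$ in $\Omega$, the map $t$ preserves the orientation and is holomorphic. The $(1,0)$-part of the identity $t^*d\varphi=d\varphi$ gives $t'=1$. So $\Omega$ is invariant under a nonzero translation $t$.

Finally, $S/T$ is conformally a sphere with four punctures, and $\partial\Omega/t$ is identified with the fixed point set of an anticonformal involution of $S/T$. This set has finitely many components, and (T) applies again.
\end{proof}

\section{Open problems}

Theorem~\ref{th:main} characterizes the roof functions and the conformal types of complete simply connected exceptional surfaces. It also determines all the complete metrics with a given roof function when \eqref{eq:frost} holds on the whole of $E$. When \eqref{eq:frost} fails at some point, we know that all large enough $\sigma$ give a complete metric, but we have no explicit description of the set of all $\sigma$ which do.

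For surfaces of infinite topological type, Remark~\ref{re:quot} leaves the following question open. If $P[\mu]$ is invariant under a Fuchsian group, can $\sigma_0$ be chosen so that $P[\sigma_0]$ is invariant too? It would also be interesting to derive Theorem~\ref{th:plane} directly from \eqref{eq:F}, without minimal surfaces.

\end{document}
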